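\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{I}}
\newcommand{\IV}{\mathrm{IV}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\SL}{SL}

\title{Kummer surfaces and their Shioda--Inose partners over the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
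Kumar attached to a genus $2$ curve $C$ an explicit K3 surface $X$ which, over an algebraic closure, is a double cover of the Kummer surface $S$ of the Jacobian of $C$. We determine the Galois groups of the Weierstrass points for which $S$ generically has a genus one fibration over the ground field. For all these groups we construct a dominant rational map $S\dto X$ over the ground field, in characteristic $0$ or greater than $5$. Such a map therefore exists over a finite field, and in general over an extension of degree at most $10$, whereas Kumar's double cover generically requires degree $720$. In the principal case our map has degree $72$, and this is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A Shioda--Inose structure \cite{SI,Mo} relates an abelian surface $A$ to a K3 surface $X$ with the same transcendental lattice, by means of a rational double cover $X\dto\Km(A)$. When $A$ is the Jacobian of a curve $C\colon y^2=f$ of genus $2$, the surface $X$ was identified by Galluzzi, Lombardo and Dolgachev \cite{GLD}. Kumar \cite{K1} gave Weierstrass equations, in terms of the Igusa--Clebsch invariants of $C$, for $X$ and for an elliptic surface $Y$ isomorphic to $S=\Km(J(C))$. Clingher and Doran \cite{CD} gave a version in terms of Siegel modular forms, and Ma \cite{Ma} proved that a Shioda--Inose structure is always accompanied by a double cover in the opposite direction.

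The surfaces $S$, $X$ and $Y$ are all defined over the ground field $k$ of $C$, and this underlies the computations of Shimura curves and Hilbert modular surfaces in \cite{E,EK}. The isomorphism $S\cong Y$, however, is built from an ordering of the roots of $f$. Thus Kumar's theorem provides no map over $k$ between $S$ and $X$ when $f$ does not split.

For a product of elliptic curves there is a remedy, due to Elkies (see the introduction of \cite{K1}, and Kuwata's account in \cite{LW}). The Kummer surface then carries a pencil of plane cubics over $k$, which maps to its Jacobian with degree $9$. For Jacobian Kummer surfaces, Kumar \cite{K2} classified the elliptic fibrations over an algebraically closed field. Kumar and Kuwata \cite{KK} used one of them, a base change of $X$, as well as the Jacobian of a fibration without section, to construct surfaces of high Mordell--Weil rank.

In this paper we prove a form of Kumar's theorem over $k$, by applying Elkies's idea twice in succession. Suppose that $C$ has a rational even theta characteristic, or that $J(C)$ has a rational point of order $2$, or that the Galois group of $f$ lies in a dihedral group of order $10$. We show that $S$ then dominates $X$ over $k$. If $J(C)$ has Picard number $1$ over $k$, these are exactly the cases in which $S$ has any genus one fibration over $k$.

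We also show that the changes to Kumar's statement are forced. For geometric Picard number $1$, the Shioda--Inose structure itself is defined over $k$ only if $f$ splits. For the generic curve with a given Galois group of order greater than $6$, there is no dominant map $X\dto S$ over $k$ of any degree. For the generic curve with a rational even theta characteristic, our degree $72$ is the least possible. For the generic sextic, a map $S\dto X$ would have degree divisible by $1800$; we do not decide whether one exists.

Section \ref{sec:K3} collects facts about rational maps of K3 surfaces, and Section \ref{sec:genus2} describes genus $2$ curves and their Kummer surfaces. In Section \ref{sec:main} we state the results and prove the main theorem. Section \ref{sec:field} determines the field of definition of the Shioda--Inose structure, and Section \ref{sec:bounds} proves the restrictions on maps of arbitrary degree.

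\section{K3 surfaces}\label{sec:K3}

All fields have characteristic different from $2$ and $3$. A surface given by an equation is understood to be its minimal smooth projective model.

\subsection{Genus one fibrations}

A configuration $F$ of smooth rational curves of Kodaira type on a K3 surface $Z$, taken with its multiplicities, is a fiber of a genus one fibration \cite{PSS}. An irreducible curve $R$ is a section if $R\cdot F=1$, and lies in a fiber if $R\cdot F=0$. If $Z$ is defined over $k$, has a $k$-point, and the class of $F$ is Galois invariant, then the fibration is a $k$-morphism $Z\to\Proj^1$.

Suppose in addition that $k$ has characteristic $0$, that the fibration has a section $O$ over $\bar k$, and that $\Delta$ is a divisor over $k$ with $\Delta\cdot F=m>0$. Let $Z'\to\Proj^1$ be the Jacobian fibration. On generic fibers, $z\mapsto mz-\Delta$ defines a rational map
\[
Z\dto Z'
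\]
of degree $m^2$ over $k$, while $z\mapsto z-O$ defines an isomorphism $Z_{\bar k}\cong Z'_{\bar k}$. We call this a \emph{Jacobian step of degree $m^2$ with origin $O$}, and we use the isomorphism to name the curves on $Z'$.

The Galois action on these curves changes in a Jacobian step. All we need to know about the new action is that it is the same on the base, fixes $O$, and respects the group law. Note that $Z'$ again has $k$-points.

\subsection{Dominant rational maps}

The arguments in this subsection are standard. The first follows Matsusaka and Mumford \cite{MM}.

\begin{lemma}\label{lem:spec}
Let $R$ be a discrete valuation ring with residue field $\kappa$. Let $\mathcal Z$ be a smooth proper $R$-scheme with K3 fibers. Let $\mathcal W$ be a flat $R$-scheme of finite type whose fibers are geometrically integral and birational to K3 surfaces. Write $v_Z,v_W$ for the valuations defined by the special fibers.

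Let $\phi$ be a dominant rational map from the generic fiber of $\mathcal Z$ to that of $\mathcal W$, of degree $n$ invertible in $\kappa$. Then $v_Z$ restricts to $v_W$, so $\phi$ induces a dominant map of special fibers. Its degree is at most $n$, is invertible in $\kappa$, and equals $n$ if $\kappa$ has characteristic $0$.
\end{lemma}

\begin{proof}
The extension of function fields is separable, so $n=\sum e_if_i$, summed over the extensions $v_i$ of $v_W$. The residue field of $v_i$ has transcendence degree $2$ over $\kappa$. If $v_i\ne v_Z$, the center of $v_i$ on the regular scheme $\mathcal Z$ has codimension at least $2$, and its residue field is ruled by Abhyankar's theorem \cite{Ab}. A K3 surface is not separably uniruled. Hence in this case $\kappa$ has characteristic $p>0$ and $p\mid f_i$.

As $n$ is invertible in $\kappa$, the valuation $v_Z$ occurs among the $v_i$. Its ramification index is $1$. Its residue degree is $n$ in characteristic $0$, and is congruent to $n$ modulo $p$ otherwise.
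\end{proof}

\begin{lemma}\label{lem:rigid}
Let $Z,W$ be K3 surfaces over $k_0$, and let $\Omega/k_0$ be a regular field extension. Every separable dominant map $\phi\colon Z_\Omega\dto W_\Omega$ is defined over $k_0$.
\end{lemma}

\begin{proof}
Let $L\supseteq k_0$ be the smallest field of definition of $\phi$. If $L\ne k_0$, it has a nonzero $k_0$-derivation $\partial$, which we extend to $L(Z)$ by zero on $k_0(Z)$. The map $h\mapsto\partial(\phi^*h)$, for $h\in k_0(W)$, defines a section of the pulled-back tangent bundle of $W$ over the domain of $\phi$. This domain has finite complement.

A nonzero regular $2$-form on $W$ pulls back to a nonzero regular $2$-form on $Z_L$, which vanishes nowhere. So $\phi$ is \'etale on its domain, and our section extends to a vector field on $Z_L$. It is therefore zero (by \cite{RS} in positive characteristic). Then $\phi$ is defined over $\ker\partial\subsetneq L$, a contradiction.
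\end{proof}

\section{Genus 2 curves}\label{sec:genus2}

\subsection{Invariants and Galois groups}

Let $C$ be the curve $y^2=f(x,z)$, where $f$ is a binary sextic over $k$ with distinct roots. Its Igusa--Clebsch invariants $I_2,I_4,I_6,I_{10}$ are $\SL_2$-invariant polynomials in the coefficients of $f$, of the indicated degrees, and $I_{10}$ is the discriminant. Let $G\subseteq S_6$ be the Galois group of the six roots. Inclusions between subgroups of $S_6$ are always meant up to conjugacy. Three subgroups will play a role:
\begin{itemize}
\item $H_1=S_3\wr S_2$, the stabilizer of the partition $\{\{1,2,3\},\{4,5,6\}\}$;
\item $H_2=S_4\times S_2$, the stabilizer of $\{5,6\}$;
\item $H_3$, the dihedral group of order $10$ generated by $(12345)$ and $(25)(34)$.
\end{itemize}
Thus $G\subseteq H_1$ when $C$ has a rational even theta characteristic, and $G\subseteq H_2$ when $J(C)$ has a rational point of order $2$.

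\begin{lemma}\label{lem:orbits}
If $G$ is contained in none of $H_1,H_2,H_3$, then its orbits on the $15$ unordered pairs of roots have lengths $(15)$, $(5,10)$ or $(3,12)$.
\end{lemma}

\begin{proof}
The group $G$ stabilizes no set of two or three roots. If it is intransitive, it is therefore a transitive subgroup of $S_5$ not contained in $H_3$. Such a group is doubly transitive on five points, which gives $(5,10)$. A primitive group of degree $6$ is doubly transitive, which gives $(15)$.

Otherwise $G$ is transitive with blocks of size $2$. It is then a subgroup of the group $S_4\times\Z/2$ of symmetries of an octahedron, acting on the vertices. It contains an element of order $3$. It fixes none of the four pairs of opposite faces, since $G\not\subseteq H_1$. So its image in $S_4$ contains $A_4$, and $G$ contains all the elements of order $3$. These generate a group which is transitive on the $12$ edges, giving $(3,12)$.
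\end{proof}

Let $U$ be the scheme of binary sextics with invertible discriminant over $\Z[1/6]$, and let $\widetilde U\to U$ be the $S_6$-torsor of orderings of the roots. For $H\subseteq S_6$, let $K_H$ be the function field of the regular scheme $\widetilde U/H$. We write $K$ and $\Kt$ for the function fields of $U$ and $\widetilde U$, and embed $\Kbar$ in $\C$. The field $\Q$ is algebraically closed in $\Kt$. The tautological curve over $K_H$ is the \emph{generic curve with group $H$}. Every curve over $k$ with $G\subseteq H$ comes from a $k$-point of $\widetilde U/H$.

\subsection{Kummer surface}\label{subsec:kummer}

We recall some classical facts about $S=\Km(J(C))$; see \cite[\S4.2]{K1} and \cite[\S\S2, 3.1]{K2}. The $2$-torsion points give sixteen disjoint smooth rational curves $E_0$ and $E_{ij}=E_{ji}$, with $i\ne j$ in $\{1,\dots,6\}$. The six tropes through the origin give disjoint smooth rational curves $T_1,\dots,T_6$, and
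\[
T_i\cdot E_0=1,\qquad T_i\cdot E_{jl}=\begin{cases}1& i\in\{j,l\},\\0&\text{otherwise.}\end{cases}
\]
The Galois group acts by permuting the indices. The curve $E_0$ is isomorphic to $\Proj^1_k$, so $S$ has $k$-points. The double cover by the blown-up Jacobian gives a divisor $\delta$ over $k$ with $2\delta\sim E_0+\sum E_{ij}$. There is a Galois equivariant orthogonal decomposition
\begin{equation}\label{eq:NS}
\NS(S_{\bar k})_\Q=\NS(J(C)_{\bar k})_\Q(2)\oplus\Q E_0\oplus\bigoplus\Q E_{ij}.
\end{equation}

We use two involutions of $S_{\bar k}$. Projection of the Kummer quartic from the node at the origin is a double cover of the plane. Its covering involution $\rho$ fixes each $T_i$ pointwise and preserves each $E_{ij}$. The self-duality of the quartic gives the \emph{switch} associated with the root $5$, which exchanges $E_0$ with $T_5$, and $T_i$ with $E_{i5}$ for $i\ne5$.

\begin{lemma}\label{lem:torsion}
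Let $F$ be a Kodaira configuration supported on the $T_i$ and $E_{ij}$, and suppose that four of the $T_i$ are sections. If one of them is taken as origin, the other three are the sections of order $2$.
\end{lemma}

\begin{proof}
The involution $\rho$ preserves the fibration and fixes the zero section pointwise. So it acts trivially on the base and as $-1$ on the generic fiber. It also fixes the other three sections.
\end{proof}

For the generic curve, $S$ has geometric Picard number $17$. The Hodge group $\mathrm{Sp}_4$ of the Jacobian acts absolutely irreducibly on the transcendental cohomology of $S$, so every Hodge endomorphism of the latter is a rational scalar. Consequently:
\begin{equation}\label{eq:scalar}
\parbox{0.8\textwidth}{a dominant self-map of $S_{\Kbar}$ multiplies regular $2$-forms by some $m\in\Q^\times$, and has degree $m^2$.}
\end{equation}

\section{Rational maps over the ground field}\label{sec:main}

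\subsection{Kumar's surfaces}

Put
\[
a=-\frac{I_4}{12},\quad b=\frac{I_2I_4-3I_6}{108},\quad q(\xi)=\xi^3+a\xi+b,\quad \ell(\xi)=-\frac{I_{10}}4\Big(\xi-\frac{I_2}{24}\Big).
\]
The two K3 surfaces of \cite{K1} are
\begin{align*}
X&\colon\ y^2=x^3+t^3(at-1)x+t^5\Big(\frac{I_{10}}4t^2+bt+\frac{I_2}{24}\Big),\\
Y&\colon\ y^2=x^3-2q(\xi)x^2+\big(q(\xi)^2-4\ell(\xi)\big)x.
\end{align*}
The substitution $x=t^2\xi$, $y=t^3\eta$, $s=I_{10}t/4$ turns $X$ into
\begin{equation}\label{eq:X}
\eta^2=q(\xi)+s+\ell(\xi)/s.
\end{equation}
Over $k(\xi)$ this is the elliptic curve $(s\eta)^2=s^3+qs^2+\ell s$. Its quotient by the point of order $2$ with $s=0$ is $Y$. Thus there is a double cover $X\dto Y$ over $k$. Let $O$ be the zero section of $Y\to\Proj^1_\xi$, and let $P$ be the section $(0,0)$. We use Kumar's result in the following form.

\begin{theorem}[Kumar {\cite[\S\S5.2--5.4]{K1}}]\label{thm:kumar}
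Suppose that $k$ is algebraically closed of characteristic $0$ and that $S$ has Picard number $17$. There is an isomorphism $S\cong Y$ under which $O=T_4$, $P=T_5$, and the fiber at $\xi=\infty$ is the $\I_5^*$ configuration
\[
E_{14}+E_{15}+2(T_1+E_{16}+T_6+E_{26}+T_2+E_{23})+R+R',
\]
where $R,R'$ are two further curves. There are six other reducible fibers, each with two components. The only sections are $O$ and $P$, and together with the fiber components they generate $\NS(S)$.
\end{theorem}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $C$ be a curve of genus $2$ over a field $k$ of characteristic $0$ or greater than $5$.
\begin{enumerate}
\item Suppose that $G$ is contained in $H_1$, $H_2$ or $H_3$. Then $S$ has a genus one fibration over $k$, and there is a separable dominant rational map
\[
\Km(J(C))\dto X
\]
defined over $k$. Its degree is at most $72$, $72$ or $200$ respectively, with equality in characteristic $0$.
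\item Suppose that the Galois invariant part of $\NS(J(C)_{\bar k})$ has rank $1$. If $S$ has a genus one fibration over $k$, then $G$ is contained in $H_1$, $H_2$ or $H_3$.
\end{enumerate}
\end{theorem}

\begin{corollary}
In these characteristics, $X$ and $Y$ are dominated by $J(C)$ over an extension of $k$ of degree at most $10$. If $G$ is cyclic, for instance if $k$ is finite, no extension is needed.
\end{corollary}

Indeed, $H_1$ has index $10$. A cyclic subgroup of $S_6$ has order at most $6$, so it cannot have the orbits listed in Lemma \ref{lem:orbits}.

The next two theorems explain the degree and the direction of the map.

\begin{theorem}\label{thm:field}
If $f$ splits into linear factors over $k$, then $S\cong Y$ over $k$.

Conversely, suppose that $k$ has characteristic $0$ and $\NS(J(C)_{\bar k})$ has rank $1$. If there is a rational map of degree $2$ over $k$ from some $k$-form of $X$ to $S$, in particular if $S\cong Y$ over $k$, then $f$ splits over $k$.
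\end{theorem}

The first assertion is implicit in Kumar's computations. We include a proof because we need to control a quadratic twist.

\begin{theorem}\label{thm:bounds}
Let $C$ be the generic curve with group $H$, and consider dominant rational maps defined over $K_H$.
\begin{enumerate}
\item If $H\supseteq H_1$, every map $S\dto X$ has degree divisible by $72$.
\item If $H$ contains a $5$-cycle, every map $S\dto X$ has degree divisible by $50$.
\item If $|H|>6$, there is no map $X\dto S$.
\end{enumerate}
\end{theorem}

\begin{remark}
The degree $72$ in Theorem \ref{thm:main} is thus optimal for $H_1$. For $H=S_6$ the degree would be divisible by $1800$, so the map asserted in Theorem \ref{thm:main} does not exist for every curve. We leave open whether $S$ dominates $X$ over $K_H$ when $H$ lies in none of the three groups.
\end{remark}

\subsection{The fibration with $E_6$ and $D_4$ fibers}\label{subsec:E6}

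In this subsection and the next, $C$ is the generic curve. Let $K\subseteq L\subseteq\Kbar$. For $c,d\in L^\times$, define
\[
Y^{c,d}\colon\ d\eta^2=q(\xi)+cu^2+\frac{\ell(\xi)}{cu^2}.
\]
Setting $s=cu^2$ in \eqref{eq:X} gives a map $Y^{c,1}\dto X$ of degree $2$ over $L$. The formulas
\[
x=2u(\eta+u)+q,\qquad y=2ux
\]
give $(x-q)^2-4\ell=4u^2x$ on $Y^{1,1}$, and so identify $Y^{1,1}$ with $Y$.

The function $u$ defines an elliptic fibration on $Y^{c,d}$; it is fibration 13 of \cite{K2}, also used in \cite{KK}. In the coordinates $x_1=u^2\xi$, $y_1=u^3\eta$, its equation is
\begin{equation}\label{eq:u}
dy_1^2=x_1^3+\Big(au^4-\frac{I_{10}}{4c}u^2\Big)x_1+cu^8+bu^6+\frac{I_2I_{10}}{96c}u^4.
\end{equation}
By Tate's algorithm, it has a unique $\IV^*$ fiber, at $u=\infty$, and a unique $\I_0^*$ fiber, at $u=0$. The fields of definition of their components are
\begin{equation}\label{eq:fields}
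L\big(\sqrt{c/d}\,\big)\quad\text{and}\quad L\big(\sqrt{I_{10}/c}\,\big)
\end{equation}
respectively. For distinct indices $h,i,j,l$, consider the $\IV^*$ configuration
\[
D(h;i,j,l)=3T_h+2(E_{hi}+E_{hj}+E_{hl})+T_i+T_j+T_l.
\]

\begin{lemma}\label{lem:forms}
Let $Z$ be a K3 surface over $L$, with an identification $Z_{\Kbar}\cong S_{\Kbar}$. Suppose that the fibration given by some $D(h;i,j,l)$ is defined over $L$ on $Z$ and has a section over $L$. Then $Z\cong Y^{c,d}$ for some $c,d\in L^\times$.
\end{lemma}

\begin{proof}
We first locate the $\IV^*$ fiber of $u$ on $S_{\Kbar}$. On the generic fiber of $\xi$, the function $u=y/(2x)$ has simple poles at $O$ and $P$ and no other poles. So $O$ and $P$ are simple components of the $\IV^*$ fiber, and its other five components are contracted by $\xi$. These five form a connected set, so they lie in the $\I_5^*$ fiber. By Theorem \ref{thm:kumar}, the $\IV^*$ fiber is $D(1;4,5,6)$.

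Both $S$ and the fibration $u\colon Y\to\Proj^1$ are defined over $K$. Conjugating Kumar's isomorphism by the Galois group of $K$, we see that every $D(h;i,j,l)$ defines a fibration isomorphic to $u$ over $\Kbar$. After a translation, the isomorphism respects the zero sections.

Thus $Z$ is a twist of this elliptic surface with section. An automorphism of the latter fixes $u=0$ and $u=\infty$, so it has the form $(\xi,\eta,u)\mapsto(\mu^2\xi,\mu^3\eta,\lambda u)$ with constants $\lambda,\mu$. Since $ab\neq0$, we have $\mu^2=1$, and then $\lambda^2=1$. By Kummer theory the twists are the $Y^{c,d}$.
\end{proof}

Let $\omega_S$ be the $2$-form on $S$ induced by the wedge product of the invariant differentials $dx/y$ and $x\,dx/y$ of $J(C)$. Let $\omega_Y=d\xi\wedge du/(u\eta)$.

\begin{lemma}\label{lem:split}
There is an isomorphism $\iota\colon S\to Y$ over $\Kt$, and $\iota^*\omega_Y\in\Q^\times\omega_S$.
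\end{lemma}

\begin{proof}
The configuration $D(1;4,5,6)$ and its section $E_{24}$ are defined over $\Kt$. So $S\cong Y^{c,d}$ over $\Kt$ by Lemma \ref{lem:forms}. By \eqref{eq:NS}, the Galois group of $\Kt$ acts trivially on $\NS(S_{\Kbar})$, and hence preserves every smooth rational curve. Both extensions \eqref{eq:fields} are therefore trivial. The discriminant $I_{10}$ is a square in $\Kt$, so $c$ and $d$ are squares. This gives $\iota$.

Write $\iota^*\omega_Y=r\omega_S$ with $r\in\Kt^\times$. The conjugates of $\iota$ differ from it by automorphisms, so $r^2\in K$ by \eqref{eq:scalar}. Equation \eqref{eq:u}, with $c=d=1$, is a minimal Weierstrass equation of a K3 surface at every point of $U$. By Lemma \ref{lem:spec}, $\iota$ specializes to a birational map along every prime divisor of $\widetilde U_\Q$. Both forms specialize to nonzero forms, so $r$ is a unit there. As $I_{10}$ is irreducible, $r^2$ is a rational constant times a power of $I_{10}$.

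Now replace $f$ by $\lambda f$, with $\lambda\in\Q^\times$. The new surfaces are identified with the old ones by $y\mapsto\sqrt\lambda\,y$ on the curve and by $(\xi,\eta,u)\mapsto(\lambda^2\xi,\lambda^3\eta,\lambda^3u)$. Both $\omega_S$ and $\omega_Y$ are multiplied by $\lambda^{-1}$. So $r^2$ has degree $0$ in $f$, and is constant. Since $\Q$ is algebraically closed in $\Kt$, we conclude that $r\in\Q$.
\end{proof}

\begin{proposition}\label{prop:twist}
If there is a dominant map $\phi\colon S\dto Y^{c,d}$ of degree $n$ over $L$, then $d$ is a square in $L$. Hence there is a map $S\dto X$ of degree $2n$ over $L$.
\end{proposition}

\begin{proof}
The form $\omega=d\xi\wedge du/(u\eta)$ on $Y^{c,d}$ is defined over $L$. The isomorphism $Y^{c,d}\to Y$ given by $(u,\eta)\mapsto(\sqrt c\,u,\sqrt d\,\eta)$ pulls $\omega_Y$ back to $\omega/\sqrt d$. Composing $\phi$ with this isomorphism and with $\iota^{-1}$ gives a dominant self-map of $S_{\Kbar}$. By \eqref{eq:scalar} and Lemma \ref{lem:split}, we get $\phi^*\omega\in\Q^\times\sqrt d\;\omega_S$. Both $\phi^*\omega$ and $\omega_S$ are defined over $L$, so $\sqrt d\in L$.
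\end{proof}

\subsection{Galois stable configurations}\label{subsec:steps}

For each of the three groups we pass from $S$, by two Jacobian steps over $L=K_H$, to a surface $Z_2$ satisfying the hypothesis of Lemma \ref{lem:forms}. Geometrically, all the fibrations belong to the list in \cite{K2}. What matters here is the Galois action on them. The intersection numbers are read off from \S\ref{subsec:kummer}.

\smallskip\noindent\emph{The group $H_1$.} The hexagons
\[
F=T_1+E_{12}+T_2+E_{23}+T_3+E_{13},\qquad F'=T_4+E_{45}+T_5+E_{56}+T_6+E_{46}
\]
are disjoint, so they are $\I_6$ fibers of one fibration. The pair $\{F,F'\}$ is Galois stable, so this fibration is defined over $L$. We have $E_0\cdot F=3$ and $E_{14}\cdot F=1$. Take the Jacobian step $S\dto Z_1$ of degree $9$ with origin $E_{14}$.

On $Z_1$, the Galois group fixes $E_{14}$ and preserves $\{F,F'\}$. So it preserves the pair of identity components $\{T_1,T_4\}$, and the set of their neighbors in the hexagons. The $\I_2^*$ configuration
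\[
F_1=E_{12}+E_{13}+2(T_1+E_{14}+T_4)+E_{45}+E_{46}
\]
is therefore stable. It has the sections $T_2,T_3,T_5,T_6$. An $L$-rational fiber of the first fibration has intersection number $2$ with $F_1$. Take the Jacobian step $Z_1\dto Z_2$ of degree $4$ with origin $T_2$.

On $Z_2$, the Galois group preserves $F_1$ and $T_2$, and also $\{T_3,T_5,T_6\}$ by Lemma \ref{lem:torsion}. Hence it fixes the identity component $E_{12}$ and the chain $T_1,E_{14},T_4$. It preserves the pair $\{E_{45},E_{46}\}$, and the pair $\{T_5,T_6\}$ of torsion sections meeting them. So $D(4;1,5,6)$ is stable, and $E_{12}$ is a section of it defined over $L$.

\smallskip\noindent\emph{The group $H_2$.} The $\I_0^*$ configuration
\[
F=2E_0+T_1+T_2+T_3+T_4
\]
is Galois stable. Its intersection number with $E_{ij}$ is the number of indices among $i,j$ that are at most $4$. So $\delta\cdot F=10$, and the $L$-rational divisor $\delta-2(T_5+T_6)$ has intersection number $2$ with $F$.

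We now rename the curves over $\Kbar$ by means of the switch. Then $F$ becomes
\[
2T_5+E_{15}+E_{25}+E_{35}+E_{45},
\]
with sections $T_1,T_2,T_3,T_4$. Take the Jacobian step $S\dto Z_1$ of degree $4$ with origin $T_4$.

On $Z_1$, the Galois group preserves this fiber and $T_4$, and also $\{T_1,T_2,T_3\}$ by Lemma \ref{lem:torsion}. So it fixes $T_5$ and $E_{45}$, and preserves $D=D(5;1,2,3)$. We have $E_{45}\cdot D=3$ and $E_{16}\cdot D=1$. The Jacobian step of degree $9$ with origin $E_{16}$ gives $Z_2$.

\smallskip\noindent\emph{The group $H_3$.} The $\I_{10}$ configuration
\[
F=T_1+E_{12}+T_2+E_{23}+T_3+E_{34}+T_4+E_{45}+T_5+E_{15}
\]
is Galois stable, with $E_0\cdot F=5$ and $E_{16}\cdot F=1$. The stable curve $T_6$ is disjoint from $F$, so it lies in a second stable fiber. Take the Jacobian step $S\dto Z_1$ of degree $25$ with origin $E_{16}$.

On $Z_1$, the Galois group fixes $E_{16}$ and the identity components $T_1$ and $T_6$ of these two fibers. It acts on the decagon through the reflection fixing $T_1$, or trivially. So $D=D(1;2,5,6)$ is stable. We have $F\cdot D=2$ and $E_{23}\cdot D=1$. The Jacobian step of degree $4$ with origin $E_{23}$ gives $Z_2$.

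\smallskip
In the three cases, $S\dto Z_2$ has degree $36$, $36$ and $100$. By Lemma \ref{lem:forms} and Proposition \ref{prop:twist}, we obtain maps $S\dto X$ over $K_H$ of degrees $72$, $72$ and $200$.

\subsection{Completion of proof}

We pass from the generic curve to an arbitrary one.

\begin{proposition}\label{prop:all}
Let $W$ be $X$ or $Y$. Suppose that the generic curve with group $H$ has a dominant map $S\dto W$ of degree $n$ over $K_H$. Let $C$ be a curve over $k$ with $G\subseteq H$, where $6n$ is invertible in $k$. Then $C$ has such a map over $k$. Its degree is at most $n$, is invertible in $k$, and equals $n$ in characteristic $0$.
\end{proposition}

\begin{proof}
The curve comes from a $k$-point of $\widetilde U/H$, whose image is a point $w$. A regular system of parameters at $w$ gives a chain of discrete valuation rings leading from $K_H$ to the residue field of $w$, in which the residue field of each ring is the fraction field of the next.

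The Kummer surfaces form a smooth proper family over $U$. The Weierstrass equation of $X$ and the equation \eqref{eq:u} of $Y$ are minimal, and define K3 surfaces, whenever $I_{10}\ne0$. So we may apply Lemma \ref{lem:spec} at each step, and finally extend scalars to $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The configurations $F$ of \S\ref{subsec:steps} exist for every $C$, and have Galois invariant classes when $G$ lies in the corresponding group. This gives the fibration. The map is provided by \S\ref{subsec:steps} and Proposition \ref{prop:all}.

(2) The class of a fiber is a nonzero Galois invariant isotropic vector. Let $n_1,n_2,\dots$ be the lengths of the orbits of $G$ on pairs. By \eqref{eq:NS}, the intersection form on the invariant subspace is twice
\[
2v^2-w^2-\sum n_iz_i^2.
\]
If $G$ lies in none of the $H_i$, then by Lemma \ref{lem:orbits} this form is
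\[
2v^2-w^2-5(z_1^2+2z_2^2),\qquad\text{or}\qquad 2v^2-w^2-3(z_1^2+4z_2^2),
\]
or their common restriction to $z_1=z_2$. The binary forms $2v^2-w^2$ and $z_1^2+2z_2^2$ are anisotropic modulo $5$, so the first form is anisotropic over $\Q_5$. The forms $2v^2-w^2$ and $z_1^2+4z_2^2$ are anisotropic modulo $3$, so the second is anisotropic over $\Q_3$. This is a contradiction.
\end{proof}

\section{The field of definition of the Shioda--Inose structure}\label{sec:field}

We prove Theorem \ref{thm:field}. The first assertion follows from Lemma \ref{lem:split} and Proposition \ref{prop:all}, since a birational map of K3 surfaces is an isomorphism.

For the converse, let $X'\dto S$ have degree $2$, where $X'$ is a $k$-form of $X$. The geometric N\'eron--Severi lattice of $X'$ has rank $17$, and is the orthogonal sum of a hyperbolic plane, $E_8(-1)$ and $E_7(-1)$. By a theorem of Nikulin \cite{N}, recalled with a diagram in \cite[\S5.3]{K1}, $X'_{\bar k}$ contains exactly $19$ smooth rational curves. They generate this lattice. Their dual graph has a single nontrivial symmetry, induced by translation by the section of order $2$ of the fibration $\xi$.

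The covering involution of $X'\dto S$ is symplectic, so it acts trivially on the transcendental lattice. By the Torelli theorem it must be this translation. The Galois group also acts by symmetries of the graph, so it preserves the fibration $\xi$ and the pair formed by its two torsion sections. Passing to the quotient, we obtain an identification $S_{\bar k}\cong Y_{\bar k}$ under which the Galois action on $S$ preserves the fibration $\xi$ and the section $O$.

Let $\mathcal R$ be the set of eight disjoint curves consisting of $R$, $R'$ and the non-identity components of the six other reducible fibers. The Galois group permutes $\mathcal R$. It fixes $O$, $P$, the class of a fiber, and the remaining components of the $\I_5^*$ fiber. By Theorem \ref{thm:kumar}, the lattice $N=\NS(S_{\bar k})$ is generated by $\mathcal R$ and invariant classes.

Let $\gamma$ be an element of the Galois group. Computing its trace on $N$ from this description and from \eqref{eq:NS}, we find
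\[
9+\#\{\text{curves of $\mathcal R$ fixed by }\gamma\}=2+\#\{\text{pairs of roots preserved by }\gamma\}.
\]
A transposition preserves $7$ pairs, and every other nontrivial permutation preserves at most $3$. Suppose that $\gamma$ acts nontrivially on the roots. Then it acts as a transposition, say $(56)$, and it fixes no curve of $\mathcal R$. By \eqref{eq:NS} it is an involution of $N$, so it permutes $\mathcal R$ in four pairs.

It follows that $(1-\gamma)N$ is generated by four mutually orthogonal vectors of square $-4$. All intersection numbers in this lattice are divisible by $4$. But, with the original names for the curves on $S$, it contains $T_5-T_6$ and $E_{15}-E_{16}$, and
\[
(T_5-T_6)\cdot(E_{15}-E_{16})=2.
\]
This contradiction shows that $G$ is trivial. \qed

\section{Maps of arbitrary degree}\label{sec:bounds}

We prove Theorem \ref{thm:bounds}. The idea is that a symmetry of a sextic coming from $\SL_2$ acts on the Kummer surface but leaves the equation of $X$ untouched.

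\subsection{Twisted curves}

Let $k_0$ be algebraically closed. Let $f_0$ be a sextic over $k_0$ with distinct roots, fixed by a finite group $\Gamma\subset\SL_2(k_0)$. Write $S_0$ and $X_0$ for its surfaces, and $\overline\Gamma$ for the permutation group induced on its roots.

The group $\Gamma$ acts by translation on the function field $\Omega=k_0(\SL_2)$. Transforming $f_0$ by the generic matrix gives a sextic $f$ over $k=\Omega^\Gamma$. It has Galois group $\overline\Gamma$ and the same invariants as $f_0$. Its Kummer surface is the twist of $S_0$ by the natural action of $\Gamma$, whereas its surface $X$ is simply $X_0$ over $k$.

By Lemma \ref{lem:rigid}, a separable dominant map over $k$ between these two surfaces, in either direction, comes from a $\Gamma$-equivariant map over $k_0$ between $S_0$ and $X_0$. Here $\Gamma$ acts trivially on $X_0$. Its action on $S_0$ permutes the curves $E_{ij}$ through $\overline\Gamma$. We deduce that, for the curve $y^2=f$ over $k$:
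\begin{enumerate}
\item[(A)] every separable dominant map $S\dto X$ has degree divisible by $|\overline\Gamma|$;
\item[(B)] if $\overline\Gamma\neq1$, there is no separable dominant map $X\dto S$.
\end{enumerate}
We use the following examples, in which $\zeta$ is a primitive cube root of unity.
\[
\begin{array}{c|c|c|c}
k_0&f_0&\text{generator of }\Gamma&\text{generator of }\overline\Gamma\\\hline
\C&xz(x^4+z^4)&(x,z)\mapsto(ix,-iz)&(12)(34)\\
\C&x^6-z^6&(x,z)\mapsto(\zeta x,\zeta^2z)&(123)(456)\\
\overline{\mathbb F}_5&x^5z-xz^5&(x,z)\mapsto(x+z,z)&(12345)
\end{array}
\]

\subsection{Maps from the Kummer surface}

Let $n$ be the degree of a dominant map $S\dto X$ over $K_H$. Composing with the double cover $X\dto S$ over $\Kbar$ and using \eqref{eq:scalar}, we see that $2n$ is a square. So $n=2m^2$ for an integer $m$.

Suppose that $H$ contains a $5$-cycle and that $5\nmid n$. Proposition \ref{prop:all} gives a map of degree prime to $5$ for the third example, contrary to (A). Hence $5\mid m$, which proves (2).

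Suppose that $H\supseteq H_1$. The second example shows that $3\mid n$. To prove (1), it remains to show that $4\mid n$. For this we degenerate to a product of elliptic curves. Let $k_0=\C(\eps)$ and
\[
f_0=\eps^{-1}xz(x^2+\eps^2z^2)(z^2+\eps^2x^2).
\]
This sextic is fixed by the quaternion group $\Gamma$ generated by
\[
(x,z,\eps)\mapsto(ix,-iz,\eps),\qquad(x,z,\eps)\mapsto(z,-x,-\eps).
\]
The group $\overline\Gamma$ has order $4$. It preserves the partition of the roots into $\{0,\pm i\eps\}$ and $\{\infty,\pm i/\eps\}$, so $\overline\Gamma\subseteq H_1$. Form the twisted curve as before, letting $\Gamma$ act on $k_0$ as well. Proposition \ref{prop:all} and Lemma \ref{lem:rigid} give a $\Gamma$-equivariant map $S_0\dto X_0$ of degree $n$ over $\C(\eps)$, where $\Gamma$ acts on $X_0$ through $\eps$ alone.

We have $f_0=Ax^5z+Bx^3z^3+Axz^5$ with $A=\eps$ and $B=\eps^{-1}+\eps^3$. Its invariants are
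\begin{align*}
I_2&=6B^2+40A^2,& I_4&=36A^2B^2-80A^4,\\
I_6&=72A^2B^4+176A^4B^2-320A^6,& I_{10}&=16A^6(B^2-4A^2)^2.
\end{align*}
So the equation \eqref{eq:X} of $X_0$ is regular at $\eps=0$, where it becomes
\[
\eta^2=\xi^3-3\xi+s+1/s.
\]
This is a K3 surface with two $\mathrm{II}^*$ fibers, and $\Gamma$ acts trivially on it.

The stable reduction of $y^2=f_0$ at $\eps=0$ consists of two elliptic curves meeting at a point, one for each triple of roots. So the Jacobian extends to an abelian scheme over $\C[[\eps^{1/e}]]$ for some $e$, and $S_0$ extends to a smooth proper family of Kummer surfaces. Extend each element of $\Gamma$ by letting it multiply $\eps^{1/e}$ by a suitable root of unity. It then acts on the abelian scheme, and hence on the special Kummer surface.

By Lemma \ref{lem:spec}, our map specializes to a map of degree $n$ which is invariant under these automorphisms. The order of the group they generate therefore divides $n$. This group permutes the sixteen exceptional curves through $\overline\Gamma$, so $4\mid n$. Thus $6\mid m$, which proves (1).

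\subsection{Maps to the Kummer surface}

Suppose that $|H|>6$. The subgroups of $A_6$ of odd order have order $1$, $3$, $5$ or $9$, and a subgroup of $S_6$ of order $10$ lies in $A_6$. So $H\cap A_6$ has even order or order $9$. Hence $H$ contains a conjugate of $(12)(34)$ or of $(123)(456)$. By (B) and the first two examples, it suffices to show that a dominant map $\psi\colon X\dto S$ over $K_H$ specializes to every curve in characteristic $0$ with $G\subseteq H$.

Consider one discrete valuation ring in the chain used for Proposition \ref{prop:all}. We must check that $v_X$ restricts to $v_S$ along $\psi$. This may be done after an extension over which $f$ splits. Theorem \ref{thm:field} then provides a map $\pi\colon S\cong Y^{1,1}\dto X$. By Lemma \ref{lem:spec}, $v_S$ restricts to $v_X$ along $\pi$, and to $v_S$ along $\psi\circ\pi$. So $v_X$ restricts to $v_S$ along $\psi$, as required. This proves (3). \qed

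\end{document}
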